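\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\td}{\mathbb T^d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\title{Universal sampling operators\\ for anisotropic Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a periodic function from $n$ samples when its anisotropy is unknown. For $1\le p<\infty$ we construct one set of nodes and one nonlinear operator whose $L_p$-error is bounded by the smallest anisotropic averaged modulus of smoothness of the function over the diagonal matrices of determinant $n$. This gives the optimal order, with no logarithmic factor, simultaneously on the Besov classes of all diagonal dilation matrices. For $p=\infty$ such an estimate is impossible, whatever the nodes and the operator. For arbitrary matrices the estimate holds with the error measured in $L_q$, $q<p$. For $q=p<\infty$ it holds with logarithmic oversampling, and removing the oversampling would solve Danzer's problem. The main tools are a sparse decomposition of differences of anisotropic splines and digital nets with an expansion property.
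\end{abstract}

\textbf{Keywords.} Sampling operators, Universal recovery, Anisotropic Besov space, Averaged moduli of smoothness, Digital nets, Expander graphs.

\medskip

\textbf{AMS Subject Classification.} 41A25, 41A46, 41A63, 94A20, 11K38

\section{Introduction}

The Kotel'nikov--Shannon formula restores a band-limited function from its values on a lattice. Its multivariate descendants
$$
Q_jf=\sum_{k\in\Z^d}f(M^{-j}k)\,\varphi(M^j\cdot-k),
$$
where $M$ is a dilation matrix, approximate functions that are merely smooth. Kolomoitsev and Skopina~\cite{KS} estimated the $L_p$-error of these and more general operators by anisotropic moduli of smoothness and best approximations. Suppose that $f$ has Besov smoothness $s>d/p$ with respect to $M$ and that $\varphi$ is suitably chosen. Then their estimate gives the error $\mathcal O(n^{-s/d})$, where $n=|\det M|^j$ is the number of nodes per unit volume.

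Here both the nodes and the operator depend on $M$. The last example in~\cite{KS} shows that the order is governed by the way $M$ matches the anisotropy of $f$, which is usually unknown when the samples are taken. One therefore asks whether \emph{a single set of $n$ nodes and a single operator can do as well as the best matrix $M$}.

For coordinate anisotropy, that is, for diagonal $M$, this is the sampling version of Temlyakov's problem on universal methods. Linear methods need $(\log n)^{d-1}$ times more parameters to be universal~\cite[Section~5.4]{Tbook}. The nonlinear method of~\cite{Tunif} has no such loss, but it uses information beyond the samples. The method of Adcock and Gupta~\cite{AG} uses only the samples, but it oversamples by the factor $\log^3n\log\log n$.

We work on the torus and consider the inequality
\be\label{goal}
\|f-R(f|_X)\|_q\le C\inf_{|\det A|\le n}\tau_r(f,A^{-1})_p,\qquad \#X\le n,
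\ee
where $\tau_r$ is an anisotropic averaged modulus of smoothness. We prove the following.
\begin{itemize}
\item If $A$ runs over diagonal matrices and $q=p$, then nodes $X$ and operators $R$ satisfying~\eqref{goal} exist if and only if $p<\infty$ (Theorems~\ref{thD} and~\ref{thInf}).
\item If $A$ runs over all matrices, then~\eqref{goal} holds for $q<p$, and random nodes suffice. For $q=p<\infty$ it holds with $|\det A|\le cn/\log n$ (Theorem~\ref{thA}).
\item For all matrices and $q=p$, inequality~\eqref{goal} itself would imply a positive answer to Danzer's problem (Theorem~\ref{thDan}).
\end{itemize}

\section{Notation}

The integers $d\ge2$ and $r\ge1$ are fixed. Functions on $\td=\R^d/\Z^d$ are real, bounded, Borel and defined at every point; we identify them with periodic functions on $\R^d$. We write $|E|$ for Lebesgue measure, $\|\cdot\|_p$ for the norm of $L_p(\td)$, and $[a]=a_1+\dots+a_d$ for $a\in\Z_+^d$. Unless stated otherwise, constants depend only on $d$, $r$ and, where it is present, $p$.

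A set of nodes $X=(x_1,\dots,x_n)$ may contain repetitions. We put $\sigma_X=\frac1n\sum_i\delta_{x_i}$ and denote the norm of $L_p(\sigma_X)$ by $\|\cdot\|_{p,X}$.

Let $\cP_r$ be the space of polynomials of total degree less than $r$. For a bounded set $U$ and a nonsingular real $d\times d$ matrix $A$, put
$$
e_r(f,U)=\min_{P\in\cP_r}\sup_U|f-P|,\qquad \cK_A=\{x\in\R^d:\ |Ax|<1\},
$$
$$
\tau_r(f,A^{-1})_p=\|e_r(f,\cdot+\cK_A)\|_p .
$$
The function under the norm is lower semicontinuous. This quantity is an anisotropic version of the averaged modulus of smoothness~\cite{SP}, with local best approximations in place of differences. For a family $\cA$ of matrices, let $\tau_r(f;\cA)_p=\inf_{A\in\cA}\tau_r(f,A^{-1})_p$. The families meant in~\eqref{goal} are
$$
\cA_N=\{A:\ |\det A|\le N,\ \|A^{-1}\|\le1\},\qquad \cD_N=\{A\in\cA_N:\ A\ \text{is diagonal}\},
$$
where $N\ge1$. The condition $\|A^{-1}\|\le 1$ says that the semi-axes of $\cK_A$ do not exceed the period.

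A real matrix $M$ is a dilation matrix if the spectral radius $\varrho(M^{-1})$ is less than $1$; we put $m=|\det M|$. Let $E_A(f)_p$ be the best $L_p$-approximation of $f$ by trigonometric polynomials with frequencies in $A^*[-\frac12,\frac12]^d$. For $s>d/p$, the class
$$
{\bf B}^s_p(M)=\{f\in C(\td):\ \|f\|_p\le1,\ \ E_{M^\nu}(f)_p\le m^{-\nu s/d},\ \nu\in\Z_+\}
$$
is the unit ball of the periodic anisotropic Besov space $\mathbb B^s_{p,\infty}(M)$.

\section{Preliminary information and auxiliary results}

The two results closest to ours concern coordinate anisotropy. Let $\mathcal T_a$ be the space of trigonometric polynomials with frequencies $|l_j|<2^{a_j}$, $j=1,\dots,d$.

\begin{theo}\label{thT} {\sc (\cite[Proposition 3.1]{Tunif})}
For each $k\in\N$ there is a set $X$ of at most $C2^k$ nodes such that, for all $f\in C(\td)$,
$$
\min_{[a]=k}\|f-u_a\|_\infty\le C\min_{[a]=k}\ \min_{T\in\mathcal T_a}\|f-T\|_\infty,
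$$
where $u_a\in\mathcal T_a$ minimizes $\|f-u_a\|_{\infty,X}$.
\end{theo}

For $\beta\in(0,\infty)^d$, let $H^\beta$ be the $L_2$-Sobolev space with smoothness $\beta_j$ in the $j$-th variable, and let $g(\beta)=(\sum_j1/\beta_j)^{-1}$.

\begin{theo}\label{thAG} {\sc (\cite{AG})}
For large $n$ there are $n$ nodes $X$ and a map $R$ such that, whenever $g(\beta)>1/2$,
$$
\|f-R(f|_X)\|_2\le C(\beta,d)\Big(\frac{\log^3n\,\log\log n}{n}\Big)^{g(\beta)}\|f\|_{H^\beta}.
$$
\end{theo}

These theorems leave three gaps. First, the minimizing $a$ in Theorem~\ref{thT} is found by comparing the norms $\|f-u_a\|_\infty$, which the samples do not determine. Second, Theorem~\ref{thAG} loses a power of the logarithm and covers only $L_2$. Third, both assume that the axes of anisotropy are known. For a known isotropic class, Krieg and Sonnleitner~\cite{KrS} proved that random nodes are optimal exactly when $q<p$. The same threshold appears in Theorem~\ref{thA}.

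If only samples are available, two functions of different anisotropies that agree on the nodes must be close. So the nodes have to control sums of two approximation spaces, as in sparse recovery~\cite{DT}. Universal discretization of the individual spaces~\cite{Tdisc} is not enough. Lemmas~\ref{lemProd}--\ref{lemDisc} deal with such sums. We start with two properties of $\tau_r$.

\begin{lem}\label{lemDoub}
For $1\le p\le\infty$ we have $\tau_r(f,2A^{-1})_p\le C_0\,\tau_r(f,A^{-1})_p$, where $C_0=C_0(d,r)\ge1$.
\end{lem}

{\bf Proof.} Use coordinates in which $\cK=\cK_A$ is the unit ball, and let $Y=2\cK\cap d^{-1}\Z^d$. The balls $y+\cK$, $y\in Y$, cover $2\cK$. Any two of them are joined by a chain in which consecutive balls share a ball of radius $1/2$. On the shared ball, the best polynomials for two consecutive balls differ by at most the sum of their errors. All norms on $\cP_r$ are equivalent, so $e_r(f,x+2\cK)\le C\sum_{y\in Y}e_r(f,x+y+\cK)$. Now take $L_p$-norms.~~$\Diamond$

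\begin{lem}\label{lemBes}
Let $1\le p\le\infty$, let $M$ be a dilation matrix, and let
\be\label{cond}
s>d/p,\qquad \varrho(M^{-1})^r<m^{-s/d}.
\ee
Then $\tau_r(f,M^{-j})_p\le Cm^{-js/d}$ for $f\in{\bf B}^s_p(M)$ and $j\in\Z_+$, where $C$ does not depend on $f$ and $j$.
\end{lem}

{\bf Proof.} Write $f=\sum_{\nu\ge0}T_\nu$, where $\|T_\nu\|_p\le Cm^{-\nu s/d}$ and the frequencies of $T_\nu(M^{-\nu}\cdot)$ lie in a fixed ball. Let $V$ be a Schwartz function with $\widehat V=1$ on this ball. Then $T_\nu(x+M^{-\nu}z)=\int T_\nu(x+M^{-\nu}y)V(z-y)\,dy$. By Minkowski's inequality,
$$
\Big\|\sup_{|z|\le t}\big|D^\alpha_z\,[T_\nu(\cdot+M^{-\nu}z)]\big|\Big\|_p\le C(\alpha,t)\|T_\nu\|_p .
$$
For $\nu\le j$, Taylor's formula now gives $\tau_r(T_\nu,M^{-j})_p\le C\|M^{\nu-j}\|^r\|T_\nu\|_p$. For $\nu>j$, the image of the unit ball under $M^{\nu-j}$ is covered by $Cm^{\nu-j}$ unit balls, so $\tau_r(T_\nu,M^{-j})_p\le Cm^{(\nu-j)/p}\|T_\nu\|_p$. In the same way $\|T_\nu\|_\infty\le Cm^{\nu/p}\|T_\nu\|_p$, so the series converges uniformly. Summing over $\nu$ and using~\eqref{cond}, we obtain the claim.~~$\Diamond$

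\medskip

We will use the Remez inequality~\cite{BG}: if $U$ is a parallelepiped, $E\subset U$ and $|E|\ge|U|/2$, then
\be\label{remez}
\sup_U|P|\le C\sup_E|P|,\qquad P\in\cP_{2r}.
\ee
The next lemma is an approximate version of the local testability of product codes (cf.~\cite{BS}).

\begin{lem}\label{lemProd}
Let $B=B_1\times B_2\subset\R^{d_1}\times\R^{d_2}$ be a box, $d_1+d_2=d$, $d_i\ge0$. Let $B_1$ and $B_2$ be partitioned into boxes $I$ and $J$, respectively. Suppose that $u$ belongs to $\cP_r$ on each cell $I\times B_2$, that $u'$ belongs to $\cP_r$ on each cell $B_1\times J$, and that $\lambda>0$. Then there is $\pi\in\cP_{2r}$ with the following property. The measures of the cells $I\times B_2$ on which $\sup|u-\pi|>C_1\lambda$ and of the cells $B_1\times J$ on which $\sup|u'-\pi|>C_1\lambda$ add up to at most $C_1|\{|u-u'|>\lambda\}|$. Here $C_1=C_1(d,r)\ge1$.
\end{lem}

{\bf Proof.} We may assume that $B$ is the unit cube. Put $w=u-u'$ and $\delta=|\{|w|>\lambda\}|$. Fix interior points of $B_2$ that are unisolvent for the polynomials of degree less than $r$ in $y\in\R^{d_2}$. Fix neighbourhoods of these points so small that the Lagrange polynomials $l_\alpha$ stay bounded on $B_2$ when the points move within them. By Fubini's theorem, the $\alpha$-th neighbourhood contains a point $y_\alpha$ for which $G_\alpha=\{x:|w(x,y_\alpha)|>\lambda\}$ has measure at most $C\delta$. Set
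$$
\pi(x,y)=\sum_\alpha u'(x,y_\alpha)\,l_\alpha(y).
$$
Each $u'(\cdot,y_\alpha)$ is a polynomial on $B_1$, so $\pi\in\cP_{2r}$. Each $u(x,\cdot)$ is a polynomial on $B_2$, so $u-\pi=\sum_\alpha w(x,y_\alpha)l_\alpha(y)$. Hence $|u-\pi|$ and $|u'-\pi|$ are at most $C\lambda$ outside the set
$$
G=\{|w|>\lambda\}\cup\bigcup_\alpha(G_\alpha\times B_2),\qquad |G|\le C\delta .
$$
In either family, the cells more than half filled by $G$ have total measure at most $2|G|$. On every other cell we apply~\eqref{remez}.~~$\Diamond$

\medskip

Any two ellipsoids can be brought into this product position. Let $S$ be a nonsingular matrix, and let $D,D'$ be diagonal matrices with positive integer entries and $\min(D_i,D_i')=1$ for all $i$. For $z\in\Z^d$, call $S^{-1}(z+[0,1)^d)$ a \emph{block}. Call $(DS)^{-1}(z+[0,1)^d)$ and $(D'S)^{-1}(z+[0,1)^d)$ \emph{cells} of the first and second kind. In the coordinates $Sx$, each block is divided into cells as in Lemma~\ref{lemProd}.

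\begin{lem}\label{lemTile}
For each $n\ge3$ there is a list of at most $n^C$ triples $(S,D,D')$ with the following properties. Their blocks have diameter at most $1/4$, and their cells have measure at least $c/n$. If $1\le N\le n$ and $A,A'\in\cA_N$, then for some triple of the list all cells $U$ of the first kind and $U'$ of the second kind satisfy
$$
U-U\subset\cK_A,\qquad U'-U'\subset\cK_{A'},\qquad |U|,|U'|\ge c/N .
$$
\end{lem}

{\bf Proof.} Diagonalize the two quadratic forms simultaneously:
$$
|Ax|^2=\sum_i\alpha_i^2(S_0x)_i^2,\qquad |A'x|^2=\sum_i\alpha_i'^{\,2}(S_0x)_i^2,\qquad \min(\alpha_i,\alpha'_i)=1 .
$$
Write $x=x'+x''$, where $S_0x'$ is supported on $\{i:\alpha_i=1\}$ and $S_0x''$ on the other indices. Then $|x'|\le|Ax'|=|S_0x'|$ and $|x''|\le|A'x''|=|S_0x''|$. Thus $|x|\le\sqrt2\,|S_0x|$. Comparing determinants, we get $\alpha_i,\alpha_i'\le2^{d/2}N$. Also $\|S_0\|\le\|A\|\le N$.

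Put $D_i=\lceil\alpha_i\rceil$ and $D_i'=\lceil\alpha'_i\rceil$. Obtain $S$ by rounding the entries of $\kappa S_0$ to multiples of $1/n$, where $\kappa=\kappa(d)$ is large. With $C$ independent of $\kappa$,
$$
|Sx|\ge(\kappa/\sqrt2-d)|x|,\qquad (\kappa-C)|Ax|\le|DSx|\le(2\kappa+C)|Ax|,
$$
and likewise for $D'S$ and $A'$. These inequalities give the stated properties of the blocks and cells. All entries of $S,D,D'$ are multiples of $1/n$ bounded by $Cn$, so at most $n^C$ triples arise.~~$\Diamond$

\medskip

Divide $[0,1)^d$ into $4^d$ equal cubes. Given a triple, a \emph{window} $W$ is the union of the blocks that meet one of these cubes. A window lies in a cube of side $3/4$, so we regard it also as a subset of $\td$. It contains at most $Cn$ cells, and the $4^d$ windows cover $\td$. A function on $W$ is called \emph{$v$-sparse} if it is a sum of at most $v$ terms $P\chi_U$, where $P\in\cP_{2r}$ and $U\subset W$ is a cell of either kind.

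\begin{lem}\label{lemSp}
Let $A,A'\in\cA_N$, $N\le n$, and let $W$ be a window of the triple given by Lemma~\ref{lemTile}. For $F=f-g$ and $\lambda>0$, put
$$
z=|\{|F|>\lambda\}|+|\{e_r(f,\cdot+\cK_A)>\lambda\}|+|\{e_r(g,\cdot+\cK_{A'})>\lambda\}|
$$
and $v=\lfloor C_2Nz\rfloor$, where $C_2=C_2(d,r)$. Then there are a $v$-sparse function $w$ and a union $\cN$ of at most $v$ cells such that $|F-w|\le C_2\lambda$ on $W\setminus\cN$. In particular, for $1\le p<\infty$,
\be\label{nik}
\|F\|_\infty\le CN^{1/p}\big(\|F\|_p+\tau_r(f,A^{-1})_p+\tau_r(g,A'^{-1})_p\big).
\ee
\end{lem}

{\bf Proof.} Let $u$ be a best uniform approximation of $f$ from $\cP_r$ on each cell of the first kind in $W$. Define $u'$ in the same way from $g$ and the cells of the second kind. Let $\cN$ be the union of the cells on which the corresponding error exceeds $\lambda$. A cell $U$ of the first kind lies in $x+\cK_A$ for every $x\in U$, and similarly for the second kind. Hence the measures of the cells forming $\cN$ add up to at most $z-|\{|F|>\lambda\}|$.

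Outside $\cN$ we have $|F-(u-u')|\le2\lambda$. Therefore $|\{|u-u'|>3\lambda\}|\le z$. Apply Lemma~\ref{lemProd} with $3\lambda$ on each block. Let $w$ be the sum of the terms $(u-\pi)\chi_U$ and $-(u'-\pi)\chi_{U'}$ over the exceptional cells of that lemma. Then $|u-u'-w|\le6C_1\lambda$ on $W$, and the measures of the exceptional cells add up to at most $C_1z$. Every cell has measure at least $c/N$, which proves the first claim.

If $\lambda$ exceeds $C_2^{1/p}N^{1/p}$ times the bracket in~\eqref{nik}, then $v=0$ by Chebyshev's inequality. Thus $|F|\le C_2\lambda$ on every window.~~$\Diamond$

\medskip

For $1\le v\le n$, let $\cE_v$ consist of the sets $\{x\in W:w(x)>1\}$. Here $W$ is any window of any triple of the list, and $w$ is $v$-sparse with rational coefficients. Every union of at most $v$ cells of a window belongs to $\cE_v$. Put
$$
H(v)=v\log(en/v)+\log n\quad(1\le v\le n),\qquad H(0)=0 .
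$$

\begin{lem}\label{lemVC}
Let $X$ consist of $n\ge3$ independent uniformly distributed points. With probability at least $1-1/n$, for all $1\le v\le n$ and $E\in\cE_v$,
\be\label{vc}
|E|\le2\sigma_X(E)+CH(v)/n,\qquad \sigma_X(E)\le2|E|+CH(v)/n .
\ee
\end{lem}

{\bf Proof.} We use the Vapnik--Chervonenkis relative deviation inequalities \cite[Theorem~5.1]{BBL}. Suppose that a countable class has at most $\Sigma$ traces on any $2n$ points, and let $\zeta=n^{-1}\log(4\Sigma/\varepsilon)$. Then, with probability at least $1-2\varepsilon$, all its sets satisfy
$$
|E|-\sigma_X(E)\le2\sqrt{\zeta|E|},\qquad \sigma_X(E)-|E|\le2\sqrt{\zeta\sigma_X(E)} .
$$
Hence each of the two measures is at most twice the other plus $4\zeta$.

For $\cE_v$ there are at most $n^C$ windows, and at most $(Cn/v)^v$ choices of cells in each. For fixed cells, $w$ lies in a linear space of dimension at most $Cv$. The sets $\{w>1\}$ then have VC dimension at most $Cv$, so by Sauer's lemma they have at most $(Cn/v)^{Cv}$ traces. Thus $\log\Sigma\le CH(v)$. Take $\varepsilon=1/(2n^2)$ and sum the failure probabilities over $v$.~~$\Diamond$

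\medskip

Random nodes leave holes of volume about $n^{-1}\log n$, so the case $q=p$ requires other nodes. Given a base $b$ and $a\in\Z_+^d$, an \emph{$a$-cell} is a box $\prod_j[l_jb^{-a_j},(l_j+1)b^{-a_j})\subset[0,1)^d$ with integer $l_j$. An \emph{$a$-step function} is a function constant on each $a$-cell.

Property $(i)$ below is the usual property of a net. Property $(ii)$ says that the nodes, viewed as edges between $a$-cells and $a'$-cells, form an expander within each $\min(a,a')$-cell. The construction uses Faure's nets~\cite{Fa}, a periodic variant of random linear scrambling~\cite{Ma}, and duality for digital nets~\cite{NP}.

\begin{lem}\label{lemNet}
For every $\eta\in(0,1)$ there are a prime $b\ge1/\eta$ and $K,t\in\N$ with the following property. For each $k\ge t$ there is a set $X$ of $Kb^k$ nodes such that, whenever $[a],[a']\le k-t$,

\noindent $(i)$ $\sigma_X(U)=|U|$ for every $a$-cell $U$;

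\noindent $(ii)$ for every $a$-step function $\phi$ and every $a'$-step function $\psi$,
$$
\Big|\int\phi\psi\,d\sigma_X-\int\phi\psi\,dx\Big|\le\eta\|\phi\|_2\|\psi\|_2 .
$$
\end{lem}

{\bf Proof.} Put $\Delta=100d^3$. Choose $K$ with $2\sqrt{\Delta/K}\le\eta$ and then a prime $b\ge\max\{6^d,1/\eta,eK2^K\}$. Let $t=d+\ell_0$, where $\ell_0=\ell_0(d,K)$ is specified in Step~3.

\smallskip
\emph{Step 1. The nodes.} Let $\F$ be the field with $b$ elements, and fix distinct $\theta_1,\dots,\theta_d\in\F$. For $P\in\F[z]$, let $T_jP\in\F^k$ list the first $k$ coefficients of $P$ in powers of $z-\theta_j$. For $c=1,\dots,K$ and $j=1,\dots,d$, let $L^{c,j}$ be the lower triangular $k\times k$ matrix with unit diagonal and
$$
L^{c,j}_{i,i'}=\omega^{c,j}\big(i-i',\ i'\bmod2^{\,i-i'}\big),\qquad i>i' .
$$
All the variables $\omega^{c,j}(\cdot,\cdot)$ are independent and uniform in $\F$. To each $P$ with $\deg P<k$, assign the point whose $j$-th coordinate has the base $b$ digits $L^{c,j}T_jP$. These $b^k$ points form $X_c$, and $X$ is the union of the $X_c$ with multiplicities.

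Prescribing an $a$-cell means prescribing $P$ modulo $\prod_j(z-\theta_j)^{a_j}$. So $(i)$ holds for each $X_c$ whenever $[a]\le k$.

\smallskip
\emph{Step 2. Reduction to a graph.} It suffices to prove $(ii)$ when
\be\label{pairs}
[a]=[a']=k-d,\qquad \ell:=\sum_j(a_j-a_j')_+\ge\ell_0 .
\ee
Indeed, we may first increase $a$ and $a'$ until $[a]=[a']=k-t$. There are then $j_1\ne j_2$ with $a_{j_1}\ge a'_{j_1}$ and $a_{j_2}\le a'_{j_2}$, and we add $\ell_0$ to $a_{j_1}$ and to $a'_{j_2}$.

Assume~\eqref{pairs}. Put $a^0=\min(a,a')$, $\ell_j=|a_j-a_j'|$, and
$$
\Xi=\bigoplus_{a_j>a_j'}\F^{\ell_j},\qquad \Xi'=\bigoplus_{a_j<a_j'}\F^{\ell_j},\qquad \dim\Xi=\dim\Xi'=\ell .
$$
By the Cauchy--Schwarz inequality, it is enough to prove $(ii)$ on each $a^0$-cell $B$. Consider the digits number $a^0_j+1,\dots,a^0_j+\ell_j$ of the $j$-th coordinates. Through these digits, $\phi|_B$ becomes a function on $\Xi$ and $\psi|_B$ a function on $\Xi'$.

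The points of $X_c$ in $B$ come from the polynomials $P_0+P_1\prod_j(z-\theta_j)^{a_j^0}$, where $P_0$ is fixed and $\deg P_1<\ell+d$. Up to an additive constant, their digits are $\widetilde L^{c,j}\widetilde T_jP_1$. Here $\widetilde L^{c,j}$ is the corresponding $\ell_j\times\ell_j$ diagonal block of $L^{c,j}$, and $\widetilde T_jP_1$ lists the first $\ell_j$ coefficients at $\theta_j$ of $P_1\prod_{i\ne j}(z-\theta_i)^{a_i^0}$. Let $G^{c,j}$ be the transpose of $\widetilde L^{c,j}$, let $G^c=\bigoplus_jG^{c,j}$, and put
$$
Z=\Big\{y\in\Xi\oplus\Xi':\ \sum_j(y_j,\widetilde T_jP_1)=0\ \text{for all}\ P_1\Big\},\qquad Z_c=(G^c)^{-1}Z .
$$
Let $\deg y_j$ be the index of the last nonzero entry of $y_j$, with $\deg0=0$. The matrices $G^{c,j}$ preserve it. If $\sum_j\deg y_j\le\ell+d$, the Chinese remainder theorem allows us to prescribe the first $\deg y_j$ entries of all the $\widetilde T_jP_1$. Therefore
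\be\label{dist}
\sum_j\deg y_j>\ell+d\qquad\text{for every nonzero $y$ in $Z$ or in $Z_c$.}
\ee

Define a bipartite multigraph $\Gamma$ on the nonzero vectors of $\Xi$ and of $\Xi'$. Join $\xi$ to $\xi'$ by an edge of colour $c$ if $(\xi,\xi')\in Z_c$. By~\eqref{dist}, every nonzero element of $Z_c$ is an edge, and each vertex has at most one edge of each colour. Expand $\phi|_B$ and $\psi|_B$ in characters. The means of $\phi\psi$ over the nodes in $B$ and over $B$ then differ by at most
$$
\frac1K\sum_{\text{edges }(\xi,\xi')}|\widehat\phi(\xi)||\widehat\psi(\xi')| .
$$
Call $\Gamma$ \emph{bad} if it has a nonempty subgraph with all degrees at least $\Delta$. If $\Gamma$ is not bad, successive removal of vertices of small degree orients its edges with out-degrees less than $\Delta$. The in-degrees are at most $K$. Applying the Cauchy--Schwarz inequality to the edges in each of the two directions, we bound the last expression by $2\sqrt{\Delta/K}\,\|\widehat\phi\|_{\ell_2}\|\widehat\psi\|_{\ell_2}$. This gives $(ii)$.

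The graph $\Gamma$ does not depend on $B$. As a function of the variables $\omega$, it is determined by three data: the vector $a-a'$, the residues $a_j^0\bmod2^\ell$, and the residues of $\prod_{i\ne j}(z-\theta_i)^{a_i^0}$ modulo $(z-\theta_j)^{\ell_j}$. For a given $\ell$ there are at most $(2\ell+1)^d2^{d\ell}b^{2\ell}\le b^{3\ell}$ possibilities, however large $k$ is. Since $\sum_{\ell\ge1}b^{-\ell}<1$, it remains to prove that
\be\label{bad}
{\bf P}(\Gamma\ \text{is bad})\le b^{-4\ell}.
\ee

\smallskip
\emph{Step 3. Small subspaces contain few edges.} Put
$$
h=\lfloor\ell/(2d)\rfloor,\qquad \rho_0=\lfloor h/(2d)\rfloor,\qquad \ell_*=\lceil\log_2\ell\rceil .
$$
Choose $\ell_0$ so that $h\ge\ell/(4d)$, $\rho_0\ge\ell/(16d^2)$ and $\rho_0\ge K\ell_*$ for all $\ell\ge\ell_0$. Each entry $G^{c,j}_{i,i'}$ with $i'-i\ge\ell_*$ is a variable $\omega$ that occurs nowhere else in $G^1,\dots,G^K$.

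We claim that a fixed subspace $Y\subset\Xi\oplus\Xi'$ of dimension $v$ satisfies
\be\label{sub}
{\bf P}(Y\subset Z_c)\le b^{-hv/d}.
\ee
We may assume that all nonzero $y\in Y$ satisfy the inequality in~\eqref{dist}. Then $y\in Y$ is determined by the entries of index greater than $2h$ in its components. Hence, for some $j$, at least $v/d$ vectors $y\in Y$ have $j$-th components whose parts beyond the index $2h$ are linearly independent. Fix all matrix entries except $G^{c,j}_{i,i'}$ with $i\le h$ and $i'>2h$. For the chosen vectors, the first $h$ entries of $G^{c,j}y_j$ are independent and uniform, and the other entries of $G^cy$ are fixed. By~\eqref{dist}, at most one value of these $h$ entries puts $G^cy$ in $Z$. This proves~\eqref{sub}.

Let $\Omega_1$ be the event that some subspaces $V\subset\Xi$, $V'\subset\Xi'$ with $1\le\rho:=\dim(V\oplus V')\le\rho_0$ satisfy
$$
\sum_c\dim\big(Z_c\cap(V\oplus V')\big)\ge\Delta\rho/2 .
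$$
For a given $\rho$ there are at most $(\rho+1)b^{\rho\ell}$ pairs $V,V'$. The space $V\oplus V'$ has at most $b^{\rho v}\le b^{hv/(2d)}$ subspaces of dimension $v$. The colours are independent, so~\eqref{sub} gives
$$
{\bf P}(\Omega_1)\le\sum_{\rho\ge1}(\rho+1)^{K+1}b^{\rho\ell-\Delta\rho h/(4d)}\le\sum_{\rho\ge1}b^{-5\rho\ell}\le2b^{-5\ell}.
$$

\smallskip
\emph{Step 4. Large independent sets.} Let $\Omega_2$ be the event that $\Gamma$ has a connected set of $\rho_0$ linearly independent vertices, each of degree at least $\Delta$. We show that $\Omega_2$ occurs if $\Gamma$ is bad and $\Omega_1$ fails.

Work in a subgraph with all degrees at least $\Delta$, starting from one vertex. Suppose that we have a connected set of $\rho<\rho_0$ independent vertices, spanning $V\oplus V'$. At least $\rho/2$ of them lie on one side, and these carry at least $\Delta\rho/2$ edges. Among these edges, those of colour $c$ are independent vectors of $Z_c$. Since $\Omega_1$ fails, one of the edges leads outside $V\oplus V'$. We add its endpoint and continue.

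To estimate ${\bf P}(\Omega_2)$, fix all matrix entries except $G^{c,j}_{1,i'}$ with $i'>\ell_*$. Suppose that $G^c(\xi,\xi_1')\in Z$ and $\widetilde G^c(\xi,\xi_2')\in Z$ for two values $G^c,\widetilde G^c$ of the matrix. The difference of these two vectors has $\sum_j\deg y_j\le d+\ell$, so it vanishes by~\eqref{dist}. The same argument applies with the sides interchanged. Two facts follow.
\begin{itemize}
\item[1)] The possible neighbour of a vertex in a given colour is determined up to the first entries of its components. So $\Gamma$ lies in a fixed graph with degrees at most $Kb^d$.
\item[2)] A vertex $\xi$ can have an edge of colour $c$ only if $G^c\xi$ takes one prescribed value.
\end{itemize}
In a graph with degrees at most $D$, a vertex lies in at most $(eD)^\rho$ connected sets of size $\rho$. By 1), there are thus at most $2b^\ell(eKb^d)^{\rho_0}$ candidates for the set in $\Omega_2$. For each of them there are at most $2^{K\rho_0}$ ways to assign $\Delta$ colours to every vertex.

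Fix a linearly independent candidate and an assignment. Let $v_c$ vertices receive the colour $c$, so that $\sum_cv_c=\Delta\rho_0$. Their parts beyond the index $\ell_*$ have rank at least $v_c-d\ell_*$, hence rank at least $v_c/d-\ell_*$ in some component $j$. By 2), the random entries of the first row of $G^{c,j}$ must satisfy that many independent linear equations. So all assigned colours are present with probability at most $b^{K\ell_*-\Delta\rho_0/d}$. Consequently,
$$
{\bf P}(\Omega_2)\le2b^{\ell+(d+2-\Delta/d)\rho_0}\le2b^{\ell-96d^2\rho_0}\le2b^{-5\ell}.
$$
Together with Step~3, this proves~\eqref{bad}.~~$\Diamond$

\medskip

Let $\mathcal V_a$ be the space of functions that belong to $\cP_r$ on each $a$-cell. In the next proof, expansion forces level sets to shrink, much as it forces errors to shrink in the decoding of expander codes~\cite{SS}.

\begin{lem}\label{lemDisc}
Let $1\le p<\infty$, and let $X$ be given by Lemma~\ref{lemNet} with a sufficiently small $\eta=\eta(d,r,p)$. If $[a],[a']\le k-t-d$, then
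$$
\|w\|_p\le C\|w\|_{p,X}\qquad\text{for all}\quad w\in\mathcal V_a+\mathcal V_{a'} .
$$
\end{lem}

{\bf Proof.} It suffices to work on one $\min(a,a')$-cell, which we rescale to the unit cube. Let $\sigma$ be the normalized measure of the nodes in it. Properties $(i)$ and $(ii)$ remain valid for $\sigma$. They also hold for the \emph{subcells} obtained by dividing every side of an $a$-cell or an $a'$-cell into $b$ parts.

For $P\in\cP_{2r}$, the oscillation of $P$ on a subcell of a cell $U$ is at most $C\eta\sup_U|P|$. By~\eqref{remez} and $(i)$, there is therefore $\Lambda=\Lambda(d,r)\ge2$ such that, for small $\eta$,
\be\label{half}
|P|\ge\frac2\Lambda\sup_U|P|\quad\text{on at least half of the nodes in }U .
\ee
Put $\vartheta=\Lambda^{-p-1}/2$ and $\delta=\vartheta/(8C_1)$, and assume that $\eta\le\vartheta/8$.

Let $w=u-u'$, where $u\in\mathcal V_a$, $u'\in\mathcal V_{a'}$ and $\int|w|^pd\sigma\le1$. We must show that $\|w\|_p\le C$. Let $\lambda$ be the least number in $[1,\infty)$ with $|\{|w|>\lambda\}|\le\delta$, and take $\pi$ from Lemma~\ref{lemProd}. Let $\cS_\gamma$ be the union of the $a$-cells on which $\sup|u-\pi|>\gamma$. Define $\cS'_\gamma$ in the same way from $u'$ and the $a'$-cells. Put
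$$
\gamma_i=C_1\lambda\Lambda^i,\qquad y_i=|\cS_{\gamma_i}|+|\cS'_{\gamma_i}|\le C_1\delta,\qquad i\in\Z_+ .
$$

By~\eqref{half}, we have $|u-\pi|>2\gamma_i$ on at least half of the nodes in $\cS_{\gamma_{i+1}}$. Each such node either satisfies $|w|>\gamma_i$ or lies in $\cS_{\gamma_i}\cap\cS'_{\gamma_i}$. The two sets depend on disjoint groups of variables, so $(ii)$ gives
$$
\sigma(\cS_{\gamma_i}\cap\cS'_{\gamma_i})\le|\cS_{\gamma_i}||\cS'_{\gamma_i}|+\eta y_i\le\vartheta y_i/4 .
$$
Adding the symmetric estimate for $\cS'_{\gamma_{i+1}}$, we obtain
\be\label{rec}
y_{i+1}\le\vartheta y_i+4\sigma\{|w|>\gamma_i\}.
\ee
Multiply by $\gamma_{i+1}^p$ and sum over $i$. Since $\Lambda^p\vartheta\le1/2$, we get $\sum_i\gamma_i^py_i\le C\lambda^p$. Also $|\{|w|>2\gamma_i\}|\le y_i$, and hence $\|w\|_p\le C\lambda$.

It remains to bound $\lambda$. Assume that $\lambda>1$, so that $|\{|w|\ge\lambda\}|\ge\delta$. Fix $i=i(d,r)$ with $5C_1^32^{-i}\le1/2$. By~\eqref{rec} and Chebyshev's inequality, $y_i\le C_1\delta\vartheta^i+8/\lambda$. Put
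$$
\widetilde w=(u-\pi)(1-\chi_{\cS_{\gamma_i}})-(u'-\pi)(1-\chi_{\cS'_{\gamma_i}}).
$$
Both terms are bounded by $\gamma_i$. Moreover, $\widetilde w=w$ outside a set whose Lebesgue measure and $\sigma$-measure are at most $y_i$. Therefore
$$
\int\widetilde w^2dx\ge\lambda^2(\delta-y_i),\qquad \int\widetilde w^2d\sigma\le2\gamma_i+4\gamma_i^2y_i .
$$
The two integrals differ by at most $C\eta\gamma_i^2$. To see this, replace the two terms of $\widetilde w$ by step functions $\phi,\psi$ on the subcells, with error at most $C\eta\gamma_i$. Then apply $(i)$ to $\phi^2$ and $\psi^2$, and $(ii)$ to $\phi\psi$. Since $\Lambda^2\vartheta\le1/2$, it follows that
$$
\delta\lambda^2\le5\gamma_i^2y_i+2\gamma_i+C\eta\gamma_i^2\le\delta\lambda^2/2+C'(\lambda+\eta\lambda^2),
$$
where $C'$ does not depend on $\eta$. If $\eta\le\delta/(4C')$, then $\lambda\le4C'/\delta$.~~$\Diamond$

\section{Main results}

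Fix $p$, a set of nodes $X$ and a family $\cA$ of matrices. For data $y$ on $X$, put
$$
\Phi_y(g)=\|y-g\|_{p,X}+\tau_r(g;\cA)_p .
$$
We define $R_{X,\cA}\,y$ to be any function $g$ with $\Phi_y(g)\le2\inf\Phi_y$. Our error estimates will follow from inequalities of the form
\be\label{two}
\|f-g\|_q\le C_*\,\Theta,\qquad \Theta:=\|f-g\|_{p,X}+\tau_r(f,A^{-1})_p+\tau_r(g,A'^{-1})_p,
\ee
valid for all $f,g$ and all $A,A'\in\cA$. Indeed, \eqref{two} gives $\|f-g\|_q\le C_*(\Phi_y(f)+\Phi_y(g))$, and so
\be\label{oracle}
\|f-R_{X,\cA}\,y\|_q\le3C_*\big(\tau_r(f;\cA)_p+\|y-f\|_{p,X}\big).
\ee
If $\inf\Phi_y=0$, then~\eqref{two} shows that a minimizing sequence converges in $L_q$. In that case we let $R_{X,\cA}\,y$ be its limit, and~\eqref{oracle} remains true. The last term in~\eqref{oracle} accounts for errors in the data and vanishes for exact samples.

\begin{theo}\label{thD}
Let $1\le p<\infty$. For every $n\ge n_0$ there is a set $X$ of at most $n$ nodes such that, for all $p\le q\le\infty$, all functions $f$ and all data $y$,
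$$
\|f-R_{X,\cD_n}y\|_q\le Cn^{\frac1p-\frac1q}\Big(\inf_{A\in\cD_n}\tau_r(f,A^{-1})_p+\|y-f\|_{p,X}\Big).
$$
Here $C$ and $n_0$ depend only on $d$, $r$ and $p$.
\end{theo}

{\bf Proof.} Take $X$ from Lemma~\ref{lemDisc}, with the largest $k$ for which $Kb^k\le n$. Choose $n_0$ so that $k\ge t+d$. Fix an integer $t_1$ with $b^{t_1}\ge Kb^{t+d+1}$. For $A={\rm diag}(A_1,\dots,A_d)\in\cD_n$, put $a_j=(\lfloor\log_b|A_j|\rfloor-t_1)_+$. Then $[a]\le k-t-d$, and every $a$-cell $U$ satisfies $U-U\subset C\cK_A$.

Let $u\in\mathcal V_a$ be a best uniform approximation of $f$ on each $a$-cell. By Lemma~\ref{lemNet}$(i)$ and Lemma~\ref{lemDoub}, both $\|f-u\|_p$ and $\|f-u\|_{p,X}$ are at most
$$
\Big(\sum_U|U|\,e_r(f,U)^p\Big)^{1/p}\le C\tau_r(f,A^{-1})_p .
$$
Construct $u'\in\mathcal V_{a'}$ from $g$ and $A'\in\cD_n$ in the same way. Lemma~\ref{lemDisc}, applied to $u-u'$, gives $\|f-g\|_p\le C\Theta$. By~\eqref{nik}, $\|f-g\|_\infty\le Cn^{1/p}\Theta$. Interpolating, we obtain~\eqref{two} with $C_*=Cn^{1/p-1/q}$.~~$\Diamond$

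\medskip

The restriction $p<\infty$ is necessary.

\begin{theo}\label{thInf}
Let $C_n$ be the infimum of the constants $C$ for which there are a set $X$ of at most $n$ nodes and a map $R$ such that
$$
\|f-R(f|_X)\|_\infty\le C\,\tau_r(f;\cD_n)_\infty\qquad\text{for all}\quad f\in C(\td).
$$
Then $C_n\to\infty$ as $n\to\infty$.
\end{theo}

{\bf Proof.} Suppose that the inequality holds with a fixed $C$ and nodes $X_n$ for infinitely many $n$. Let $k=\lfloor\log_2n\rfloor$. For $0\le i\le k$, tile $\td$ by $2^k$ boxes of size $2^{-i}\times2^{i-k}\times1\times\dots\times1$, which we call boxes of type $i$. The \emph{weight} of a box is the number of nodes in it. Let $n\,h_{n,i}(T)$ be the number of nodes in the boxes of type $i$ and weight greater than $T$. Passing to a subsequence, we may assume that for each $T\in\N$ the mean of $h_{n,i}(T)$ over $i$ converges to some $h(T)$. The function $h$ is nonincreasing; denote its limit by $h(\infty)$.

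Fix $D\in\N$. Choose $T_0,\dots,T_{D-1}\in\N$ successively so that
$$
\Pi_v\big(h(T_v)-h(\infty)\big)<\frac1{100D},\qquad\text{where}\quad\Pi_v=\prod_{u<v}(T_u+9).
$$
Then choose $\ell$ with $2^\ell>\Pi_D$, and finally a large integer $T^*$.

For $i\le k-\ell$, form a graph on the boxes of types $i$ and $i+\ell$. Boxes of the same type are adjacent if their closures meet. Boxes of different types are adjacent if they share a node. A box meets exactly $2^\ell$ boxes of the other type, so a box of weight $T$ has degree at most $8+\min(T,2^\ell)$. Call a box $U$ of type $i$ \emph{regular} if, for every $v<D$, all boxes at distance $v$ from $U$ have weight at most $T_v$.

If $U$ is not regular, then for some $v<D$ there is a path $U=U_0,\dots,U_v$ in which $U_v$ has weight greater than $T_v$ and each earlier $U_u$ has weight at most $T_u$. Count these paths backwards from $U_v$. If its weight is at most $T^*$, bound its degree by $9$ times its weight. At most $2n/T^*$ boxes have larger weight. Hence the number of irregular boxes, divided by $n$, is at most
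$$
\sum_{v<D}\Pi_v\Big(9\sum_{i'\in\{i,i+\ell\}}\big(h_{n,i'}(T_v)-h_{n,i'}(T^*)\big)+\frac{2(8+2^\ell)}{T^*}\Big).
$$
Average over $i$ and let $n\to\infty$. Since $h(T^*)\ge h(\infty)$, the limit is less than $1/2$ if $T^*$ is large. There are $2^k>n/2$ boxes of each type, so a regular box $U$ exists for some $n$ and $i$.

At most $\Pi_D<2^\ell$ boxes lie within distance $D$ of $U$. So some box $U'$ of type $i+\ell$ meets $U$ and lies at distance greater than $D$ from it. Give each box $V$ the value $\min\{{\rm dist}(U,V),D\}$. This defines a step function $f$ on the boxes of type $i$ and a step function $g$ on those of type $i+\ell$. Adjacent boxes have values differing by at most $1$. Hence $\tau_r(f;\cD_n)_\infty\le1$, $\tau_r(g;\cD_n)_\infty\le1$, and $|f-g|\le1$ on $X_n$. On the other hand, $g-f=D$ on $U\cap U'$.

Mollify $f$ and $g$ at a very small scale; this changes their values by at most $1$. Then add to $g$ narrow disjoint bumps of height at most $3$ so that $f=g$ on $X_n$. The resulting continuous functions have the same samples, their moduli are at most $2$ and $5$, and $\|f-g\|_\infty\ge D$. Thus $D\le7C$, which is false for large $D$.~~$\Diamond$

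\medskip

We now allow arbitrary matrices.

\begin{theo}\label{thA}
Let $X$ consist of $n\ge3$ independent uniformly distributed points of $\td$. With probability at least $1-1/n$, the following statements hold for all functions $f$ and all data $y$.

\noindent $(i)$ If $1\le p\le\infty$, $0<q<p$ and $n\ge n_0$, then
$$
\|f-R_{X,\cA_n}y\|_q\le C\Big(\inf_{A\in\cA_n}\tau_r(f,A^{-1})_p+\|y-f\|_{p,X}\Big).
$$

\noindent $(ii)$ If $1\le p<\infty$, $p\le q\le\infty$ and $1\le N\le c_0n/\log n$, then
$$
\|f-R_{X,\cA_N}y\|_q\le CN^{\frac1p-\frac1q}\Big(\inf_{A\in\cA_N}\tau_r(f,A^{-1})_p+\|y-f\|_{p,X}\Big).
$$
The constants $C$, $c_0>0$ and $n_0$ depend only on $d$, $r$, $p$ and $q$.
\end{theo}

{\bf Proof.} Let $X$ satisfy~\eqref{vc}. We prove~\eqref{two}. For $F=f-g$, $1\le N\le n$ and $A,A'\in\cA_N$, put $\mu(\lambda)=|\{|F|>\lambda\}|$ and
$$
\nu(\lambda)=|\{e_r(f,\cdot+\cK_A)>\lambda\}|+|\{e_r(g,\cdot+\cK_{A'})>\lambda\}|+\sigma_X\{|F|>\lambda\}.
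$$
We first show that, with $\Lambda=2C_2+3$,
\be\label{step}
\mu(\Lambda\lambda)\le C\nu(\lambda)+C\frac{H(v)}n,\qquad v=\min\big\{n,\lfloor C_2N(\mu(\lambda)+\nu(\lambda))\rfloor\big\}.
\ee
This is trivial for $v=n$, and it follows from Lemma~\ref{lemSp} for $v=0$. Otherwise, fix a window $W$ and take $w$ and $\cN$ from that lemma. Choose a $v$-sparse $\widetilde w$ with rational coefficients such that $|(C_2+2)\lambda\widetilde w-w|\le\lambda$ on $W$. The sets $E_\pm=\{\pm\widetilde w>1\}$ and $\cN$ belong to $\cE_v$.

On $E_\pm\setminus\cN$ we have $|F|>\lambda$, so $\sigma_X(E_\pm)\le\sigma_X(\cN)+\nu(\lambda)$. The construction of $\cN$ gives $|\cN|\le\nu(\lambda)$. The two inequalities~\eqref{vc} now yield $|E_\pm|\le C\nu(\lambda)+CH(v)/n$. On $W\setminus(E_+\cup E_-\cup\cN)$ we have $|F|\le\Lambda\lambda$. Summing over the $4^d$ windows proves~\eqref{step}.

\smallskip
To prove $(ii)$, note that $H(v)\le3v\log n$. Thus, for $c_0\le1$, \eqref{step} gives
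$$
\mu(\Lambda\lambda)\le C\nu(\lambda)+Cc_0\,\mu(\lambda).
$$
Integrating against $p\lambda^{p-1}d\lambda$, we get $\Lambda^{-p}\|F\|_p^p\le C\Theta^p+Cc_0\|F\|_p^p$. Hence $\|F\|_p\le C\Theta$ if $c_0$ is small. The case $q>p$ follows from~\eqref{nik}, as in Theorem~\ref{thD}.

\smallskip
To prove $(i)$, we apply~\eqref{step} on coarser and coarser scales. Since $\Theta$ increases with $p$, we may assume that $p<\infty$. By homogeneity, it suffices to show that $\Theta\le1$ implies $\|F\|_q\le C$. Constants may now depend on $q$.

Let $A,A'\in\cA_n$. Obtain $A_j$ from the singular value decomposition of $A$ by replacing each singular value $\alpha$ with $\max(2^{-j}\alpha,1)$, and define $A_j'$ in the same way. Then $\cK_{A_j}\subset2^j\cK_A$ and $A_j\in\cA_{n/t_j}$, where $t_j=\min(2^j,n)$; the same holds for $A_j'$. By Lemma~\ref{lemDoub}, the function $\nu$ for the pair $A_j,A_j'$ is at most $(C_0^j/\lambda)^p$. Since $q<p$, we can choose $\Lambda_1\ge\Lambda$ with
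$$
(C_0/\Lambda_1)^p\le\vartheta:=\Lambda_1^{-q}/2 .
$$
At $\lambda=\Lambda_1^j$ this function $\nu$ is then at most $\vartheta^j$. Put $\mu_j=\mu(\Lambda_1^j)$.

For $T\ge1$ and $0\le v\le n$ we have
\be\label{Hb}
H(v)\le3Tv+\begin{cases}5ne^{-T/2},&T<\log n,\\ 0,&T\ge\log n.\end{cases}
\ee
The second case was noted above. In the first case, $\log n\le2\sqrt n\le2ne^{-T/2}$. Moreover, if $\log(en/v)>T$, then $v\log(en/v)\le\sqrt{env}\le ne^{1-T/2}$.

Apply~\eqref{step} to $A_j,A_j'$ with $N=n/t_j$ and $\lambda=\Lambda_1^j$, and use~\eqref{Hb} with $T=\sqrt{t_j}$. If $T<\log n$, then $t_j=2^j$, and so $e^{-T/2}\le C\vartheta^j$. In both cases,
$$
\mu_{j+1}\le C_3\vartheta^j+C_3t_j^{-1/2}\mu_j .
$$
Choose $j_0$ with $C_32^{-j_0/2}\le\vartheta/2$, and let $n\ge n_0=2^{j_0}$. Since $\mu_j\le1$, induction gives $\mu_j\le\max\{\vartheta^{-j_0},2C_3/\vartheta\}\,\vartheta^j$ for all $j$. Therefore
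$$
\|F\|_q^q\le1+\sum_{j\ge0}\Lambda_1^{(j+1)q}\mu_j\le C,
$$
which completes the proof.~~$\Diamond$

\medskip

Danzer asked whether there is a set in $\R^d$ that meets every convex body of volume $1$ and has only $\mathcal O(T^d)$ points in the ball of radius $T$ about the origin (see~\cite{SW}). This open problem stands in the way of removing the logarithm from Theorem~\ref{thA}$(ii)$.

\begin{theo}\label{thDan}
Let $1\le p<\infty$. Suppose that for all large $n$ there are a set $X_n$ of at most $n$ nodes and a map $R_n$ such that
$$
\|f-R_n(f|_{X_n})\|_p\le C\,\tau_r(f;\cA_n)_p,\qquad f\in C(\td),
$$
with $C$ independent of $n$. Then Danzer's problem has a positive answer in $\R^d$.
\end{theo}

{\bf Proof.} By~\cite[Theorem~1.4]{SW}, it is enough to find, for each $\varepsilon>0$, a set of $\mathcal O(1/\varepsilon)$ points meeting every box of volume $\varepsilon$ in $[0,1]^d$, of any orientation. Suppose that a box of volume $2^d\kappa^d/n$, $\kappa\ge\sqrt d$, misses $X_n$. Its inscribed ellipsoid $x_0+\cK_A$ satisfies $\kappa A\in\cA_n$.

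Fix a nonzero smooth function $\varphi$ supported in the open unit ball, and let $f$ be the periodization of $\varphi(A(x-x_0))$. The functions $f$ and $-f$ have the same samples. By the assumption and Taylor's formula,
$$
c|\det A|^{-1/p}\le\|f\|_p\le C\tau_r(f,(\kappa A)^{-1})_p\le C'\kappa^{-r}|\det A|^{-1/p}.
$$
So $\kappa$ is bounded, and $X_n$ meets every box of volume $C''/n$.~~$\Diamond$

\begin{coro}\label{corB}
Let $1\le p,q\le\infty$. Denote by $\varepsilon_n(M,s)$ the largest $L_q$-error on ${\bf B}^s_p(M)$ of an operator applied to exact samples. For every dilation matrix $M$ and every $s$ satisfying~\eqref{cond}, the following estimates hold as $n\to\infty$.
\begin{itemize}
\item[1)] If $p<\infty$ and $M$ is diagonal, the operators of Theorem~\ref{thD} give
$$\varepsilon_n(M,s)=\mathcal O\big(n^{-\frac sd+(\frac1p-\frac1q)_+}\big).$$
\item[2)] If $q<p$, the operators of Theorem~\ref{thA}$(i)$ give $\varepsilon_n(M,s)=\mathcal O(n^{-s/d})$.
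\item[3)] If $p<\infty$ and $q\ge p$, the operators of Theorem~\ref{thA}$(ii)$ with $N=c_0n/\log n$ give
$$\varepsilon_n(M,s)=\mathcal O\big((n/\log n)^{-\frac sd+\frac1p-\frac1q}\big).$$
\end{itemize}
The nodes and the operators do not depend on $M$ and $s$. The orders in 1) and 2) cannot be improved by any method using $n$ samples, even if it knows $M$ and $s$.
\end{coro}

{\bf Proof.} Let $N=n$ in 1) and 2). Take the largest $j$ with $m^j\le N$. For large $n$ we have $M^j\in\cA_N$, and the upper estimates follow from Lemma~\ref{lemBes}.

For the lower estimate, choose $j$ with $m^j\le Cn$ so that $(0,1)^d$ contains $2n$ disjoint sets $z_i+\cK_{M^j}$. At least $n$ of them contain no node. With $\varphi$ as in the previous proof, put $\varphi_i=\varphi(M^j(\cdot-z_i))$. If $q\le p$, let $f$ be the periodization of $m^{-js/d}\sum_i\varphi_i$, where the sum runs over $n$ empty sets. If $q>p$, let $f$ be the periodization of $m^{-js/d+j/p}\varphi_i$ for one empty set.

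In both cases $\|f\|_p\le Cm^{-js/d}$. For $\nu>j$, Jackson's inequality and~\eqref{cond} give
$$
E_{M^\nu}(f)_p\le C\|M^{j-\nu}\|^rm^{-js/d}\le Cm^{-\nu s/d}.
$$
So $\pm cf\in{\bf B}^s_p(M)$ with $c>0$ independent of $n$. Both functions vanish at the nodes, and $\|f\|_q\ge cn^{-s/d+(1/p-1/q)_+}$.~~$\Diamond$

\medskip

We now compare these results with Theorems~\ref{thT} and~\ref{thAG}. By Jackson's inequality and Lemma~\ref{lemDoub}, the right-hand side in Theorem~\ref{thT} is at most $C\tau_r(f;\cD_n)_\infty$ for $n$ of order $2^k$. Theorem~\ref{thInf} therefore shows that the additional information used there is indispensable: no method based on $\mathcal O(2^k)$ fixed samples satisfies that inequality. For $p<\infty$, Theorem~\ref{thD} needs no additional information.

Next, let $M={\rm diag}(2^{1/\beta_1},\dots,2^{1/\beta_d})$ and $s=d\,g(\beta)$. Then $m^{s/d}=2$, and the unit ball of $H^\beta$ lies in a multiple of ${\bf B}^s_2(M)$. Condition~\eqref{cond} reads $g(\beta)>1/2$ and $\max_j\beta_j<r$. For all such $\beta$ at once, Corollary~\ref{corB} gives
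$$
\|f-R_{X,\cD_n}(f|_X)\|_2\le C(\beta,d,r)\,n^{-g(\beta)}\|f\|_{H^\beta}.
$$
So the logarithms in Theorem~\ref{thAG} disappear on every bounded range of $\beta$, which is the setting of Temlyakov's problem. Since $\tau_r$ does not increase with $r$, one may also let $r$ grow slowly with $n$. This covers all $\beta$ with $g(\beta)>1/2$, at the cost of a factor that tends to infinity as slowly as we wish.

\section{Conclusions}

For periodic functions, the order of approximation obtained in~\cite{KS} with a matrix fitted to $f$ can be reached without knowing that matrix. One set of nodes and one operator serve all diagonal dilations in $L_p$, $1\le p<\infty$. The same is true for all dilations when the error is measured in $L_q$, $q<p$. The estimates hold for each individual function and are stable under errors in the data.

Three questions are not settled here. First, for general matrices and $q\ge p$ a logarithm remains; by Theorem~\ref{thDan}, removing it for $q=p$ is at least as hard as constructing a Danzer set. Second, Theorem~\ref{thInf} concerns estimates for individual functions. It does not decide whether the optimal order on each class ${\bf B}^s_\infty(M)$ can be reached universally in $L_\infty$. Third, our nodes are chosen at random and our operators are defined by a minimization problem; we do not address their efficient computation.

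\end{document}
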